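\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Linear and circular seriation in the presence of outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carmona, Chepoi, Naves, and Pr\'ea gave a simple optimal algorithm for strict circular seriation and asked for approximation algorithms for data that admit no compatible order. We consider this question when the errors are due to outliers: given an arbitrary dissimilarity space on $n$ points, remove as few points as possible so that the others admit a compatible order. For linear seriation, we give a polynomial time constant factor approximation algorithm, and an exact algorithm running in $2^{O(k)}n^{O(1)}$ time when there are $k$ outliers. For circular seriation (that is, for quasi-circular Robinson spaces), we give an $O(\log k)$-approximation algorithm and an exact algorithm running in $2^{O(k\log k)}n^{O(1)}$ time. We also prove that deleting rows and columns of an arbitrary binary matrix to obtain the consecutive ones or the circular ones property is approximable within a constant factor and fixed-parameter tractable. All these results follow from a description of how two large minimal obstructions to the circular ones property can interact.
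\end{abstract}

\section{Introduction}\label{s:intro}

Seriation is the task of recovering a hidden order of objects from their pairwise dissimilarities. In the linear model of Robinson \cite{Robinson}, one looks for an order in which the dissimilarity from each object does not decrease as one moves away from it. In the circular model, the objects are placed on a circle, and the dissimilarity from each object must first rise and then fall along a full turn. The spaces admitting such orders are called \emph{Robinson} and \emph{quasi-circular Robinson}. When the data are given as a binary incidence matrix, the corresponding notions are the \emph{consecutive ones} and the \emph{circular ones} properties \cite{Kendall}.

For exact data these problems are well understood. Booth and Lueker \cite{BoLu} test both matrix properties in linear time, and Pr\'ea and Fortin \cite{PrFo} recognize Robinson spaces in $O(n^2)$ time. Brucker and Osswald \cite{BrOs} recognize quasi-circular Robinson spaces in polynomial time. For the strict version of circular seriation, optimal algorithms were given by Armstrong, Guzm\'an, and Sing Long \cite{AGS} and by Carmona, Chepoi, Naves, and Pr\'ea \cite{CCNP}.

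A single faulty object is enough to make all these algorithms reject their input, and one of the two open problems of \cite{CCNP} is to approximate an arbitrary space by one with a compatible circular order. There are two usual ways to measure the quality of such a fit. The first is a norm of the change in the dissimilarity. For linear seriation this problem is NP-hard in the $\ell_1$ and $\ell_\infty$ norms \cite{BaBr,CFS}, and Chepoi and Seston \cite{ChSe} approximate it within a constant factor in the $\ell_\infty$ norm. The second, which we adopt, is the number of \emph{outliers}, that is, of points which have to be removed. It is suited to contaminated or mislabeled objects, whose dissimilarities may be arbitrary. Like the Robinson property itself, it is invariant under increasing transformations of the dissimilarity.

For ultrametrics and tree metrics, the number of outliers can be approximated within a constant factor because these classes are defined by conditions on three and four points \cite{SWW}. In contrast, the obstructions to the Robinson property \cite{LST} can be arbitrarily large. To our knowledge, approximation and fixed-parameter algorithms were known only for dissimilarities with two nonzero values, that is, for graphs. In this case the Robinson spaces are the unit interval graphs \cite{Roberts}, and van 't Hof and Villanger \cite{HoVi} gave a $6$-approximation and a $6^kn^{O(1)}$ time algorithm, which were made faster by Cao \cite{Cao17}. Related graph classes are treated in \cite{BDKNO,CWY}. For binary matrices, Dom, Guo, and Niedermeier \cite{DGN} obtained approximation and fixed-parameter algorithms whose guarantees depend on the maximum number of ones in a row. Narayanaswamy and Subashini \cite{NaSu} showed that the deletion of rows alone is fixed-parameter tractable, by a reduction to interval vertex deletion \cite{CaMa}.

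In this paper, we treat arbitrary dissimilarities and arbitrary binary matrices. We prove the following results.
\begin{itemize}
\item A minimum weight set of outliers for linear seriation can be approximated within a constant factor in polynomial time, and a set of at most $k$ outliers can be found in $2^{O(k)}n^{O(1)}$ time (Theorem \ref{t:linear}).
\item The same holds for the deletion of rows, of columns, or of both, to the consecutive ones or the circular ones property (Theorem \ref{t:linear}).
\item For circular seriation, a set of at most $k$ outliers can be found in $2^{O(k\log k)}n^{O(1)}$ time (Theorem \ref{t:fpt}), and the minimum number $k$ of outliers can be approximated within a factor $O(\log k)$ in polynomial time (Theorem \ref{t:log}).
\end{itemize}
Already for graphs, the two outlier problems have no approximation scheme unless $\mathrm P=\mathrm{NP}$ \cite{LuYa}. Thus the first result is best possible up to the value of the constant, which we did not try to optimize.

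As in \cite{CaMa,DGN,HoVi}, we first remove the small obstructions and then cut the long ones at a minimum separator. The use of an innermost long obstruction, of which only the two ends and one separator matter, is due to Cao and Marx \cite{CaMa} for interval graphs. The difficulty in our setting is that a point acts at all thresholds of the dissimilarity at once, both as an element to be ordered and as the center of up to $n$ balls. Our main tool (Proposition \ref{p:two}) says that once a suitable long obstruction is fixed, any other one either does not interact with it, or is confined to ten consecutive positions of it, or goes all the way around it. The circular case needs two further arguments, because deleting a point can cut many nested obstructions formed by the points far from it.

Section \ref{s:prel} puts the three problems in a common form and recalls Tucker's obstructions. Section \ref{s:rings} describes the relative position of two long obstructions, and Section \ref{s:seg} shows where a long obstruction can be cut. The algorithms are given in Section \ref{s:algo}, and Section \ref{s:concl} lists the questions that remain.

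\section{Preliminaries}\label{s:prel}

\subsection{Robinson and quasi-circular Robinson spaces}

A \emph{dissimilarity space} $(X,d)$ consists of a set $X$ of $n$ points and a symmetric function $d\colon X^2\to\mathbb R_{\ge0}$ that vanishes exactly on the diagonal. The \emph{ball} with center $x$ and radius $r\ge0$ is $B_r(x)=\{y\in X:d(x,y)\le r\}$.

The space is \emph{Robinson} if $X$ has a linear order such that $x<y<z$ implies $d(x,z)\ge\max\{d(x,y),d(y,z)\}$. Equivalently, all balls are intervals of some linear order. The space is \emph{quasi-circular Robinson} if $X$ has a circular order such that $d(x,z)\ge\min\{d(y,z),d(t,z)\}$ whenever $x,y,z,t$ appear in this order. Equivalently, all balls are arcs of some circular order; see \cite{BrOs} or \cite[Section 4.1]{CCNP}. The empty set and the whole set count as intervals and as arcs.

A binary matrix has the \emph{consecutive ones} (respectively, \emph{circular ones}) property if its columns can be ordered so that the ones of each row form an interval (respectively, an arc).

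\subsection{Systems and their solutions}

A \emph{system} consists of a finite set $V$ of \emph{columns} and a family of \emph{rows}. Each row is a partition of $V$ into two \emph{sides}, one of which may be empty, and rows may be repeated. A row \emph{splits} a set $Y\subseteq V$ if both of its sides meet $Y$. A \emph{subsystem} is obtained by removing rows and columns.

A system is \emph{consistent} if all sides are arcs of some circular order of $V$. For any fixed column $z$, this holds if and only if the sides avoiding $z$ are intervals of some linear order. Hence consistency can be tested in polynomial time \cite{BoLu}.

Each row and each column carries a \emph{label}, except possibly one column, denoted by $\infty$. Labels have nonnegative integer weights $w$. To \emph{delete} a set $D$ of labels is to remove all rows and columns whose label is in $D$; the others \emph{survive}. We call $D$ a \emph{solution} if the surviving subsystem is consistent, and we write $\OPT$ for the minimum weight of a solution. We consider three types of systems.
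\begin{enumerate}
\item[(M)] Given a binary matrix, each row is partitioned into its ones and its zeros, and all rows and columns have distinct labels. For the consecutive ones property, we add a zero column $\infty$.
\item[(C)] Given $(X,d)$, the columns are the points, each labeled by itself. Each ball $B_r(x)$ and its complement form a row with label $x$.
\item[(L)] As in (C), with an additional column $\infty$ that belongs to no ball.
\end{enumerate}
In type (L), $D$ is a solution if and only if $X\setminus D$ induces a Robinson space. In type (C), $D$ is a solution if and only if $X\setminus D$ induces a quasi-circular Robinson space. In type (M), large weights can be used to forbid the deletion of rows or of columns. Each type is preserved by the deletion of labels.

\subsection{Rings}

A \emph{ring} of length $m\ge3$ consists of distinct columns $z$ and $c_i$ $(i\in\Z_m)$ and of $m$ rows with sides $S_i$ $(i\in\Z_m)$ such that
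\[
S_i\cap\{z,c_0,\dots,c_{m-1}\}=\{c_i,c_{i+1}\}.
\]
We call $z$ the \emph{pole} and count it among the columns of the ring. A ring is inconsistent, since a linear order of the $c_i$ has only $m-1$ consecutive pairs. A ring of a subsystem is also a ring of the system.

Tucker \cite{Tucker} proved that if a family of sets is not a family of intervals of any linear order, then by removing sets and elements one obtains either one of two families with four sets and at most six elements, or, for some $p\ge3$, the sets $\{1,2\},\dots,\{p-1,p\}$ together with
\begin{enumerate}[label=(\Roman*),nosep]
\item the set $\{p,1\}$, or
\item the sets $\{1,\dots,p-1,y\}$ and $\{2,\dots,p,y\}$, or
\item the set $\{2,\dots,p-1,y\}$,
\end{enumerate}
where $y\notin\{1,\dots,p\}$. In the circular setting, the three infinite families become a single one; see also Safe \cite{Safe}.

\begin{lemma}\label{l:tucker}
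An inconsistent system contains a ring or an inconsistent subsystem with at most four rows and seven columns. One of them can be found in polynomial time.
\end{lemma}

\begin{proof}
Apply Tucker's theorem to the sides avoiding a column $x$. His family is found by removing sets and elements for as long as no linear order exists. In case (I) we have a ring with pole $x$. In case (II), the complements of the last two sets in $\{1,\dots,p,y,x\}$ are $\{p,x\}$ and $\{x,1\}$, so $1,\dots,p,x$ form a ring with pole $y$. In case (III), the complement of the last set in $\{1,\dots,p,y\}$ is $\{p,1\}$, so $1,\dots,p$ form a ring with pole $y$.
\end{proof}

We call a system \emph{locally consistent} if every subsystem with at most eight rows is consistent. If a system is not locally consistent, then Lemma \ref{l:tucker} yields in polynomial time an inconsistent subsystem with at most eight rows and nine columns, which we call a \emph{small obstruction}. It has at most $17$ labels. If a system is locally consistent, then all its rings have length at least $9$, and a subsystem is consistent if and only if it contains no ring.

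\section{Two rings are either nested or parallel}\label{s:rings}

In this section and the next one, the system is locally consistent.

\begin{lemma}\label{l:boundary}
Let $U$ be the union of at most five sides that avoid a common column and have a connected intersection graph. Then, in any ring, at most two of the pairs $\{c_i,c_{i+1}\}$ have exactly one column in $U$.
\end{lemma}

\begin{proof}
Suppose that there are three such pairs. Their three rows and the rows defining $U$ are consistent, and $U$ is an arc of the corresponding circular order. In the circular order induced on $\{c_0,\dots,c_{m-1}\}$, each of the three pairs is consecutive. But an arc separates at most two consecutive pairs.
\end{proof}

Consider a ring with pole $z$ and set $C=\{c_0,\dots,c_{m-1}\}$. The ring is \emph{tight} if every side avoiding $z$ contains either at most two columns of $C$ or all of them. If a side $R$ violates this condition, then $R\cap C=\{c_i,c_{i+1},\dots,c_j\}$ for some $i,j$ by Lemma \ref{l:boundary}. Replacing $S_i,\dots,S_{j-1}$ by $R$ and dropping $c_{i+1},\dots,c_{j-1}$ gives a shorter ring. Thus any ring can be turned in polynomial time into a tight ring on a subset of its columns.

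Fix a tight ring $\Omega=(z;c_i,S_i)_{i\in\Z_m}$ and let $A=\bigcup_iS_i$. A side is \emph{local} if it avoids $z$, meets $A$, and contains at most two columns of $C$. A row is \emph{local} if it has a local side.

\begin{lemma}\label{l:local}
Let $R$ be a side avoiding $z$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $C\subseteq R$, then $A\subseteq R$. Hence every row that splits $A$ is local.
\item If $R$ is local and meets $S_i$, then $R\subseteq S_{i-3}\cup\dots\cup S_{i+3}$ and $R\cap C\subseteq\{c_{i-2},\dots,c_{i+3}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a given $i$, take a linear order in which $R,S_{i-3},\dots,S_{i+3}$ are intervals. Up to reversal, $c_{i-3}<\dots<c_{i+4}$, and no other column of $C$ lies between $c_{i-3}$ and $c_{i+4}$. The set $S_i$ lies strictly between $c_{i-1}$ and $c_{i+2}$. If $C\subseteq R$, then $S_i\subseteq R$, which proves (i). If $R$ is local and meets $S_i$, then $R$ lies strictly between $c_{i-3}$ and $c_{i+4}$, since otherwise it would contain three columns of $C$. This interval is covered by $S_{i-3},\dots,S_{i+3}$, which proves (ii).
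\end{proof}

To each $u\in A$ we assign a \emph{position} $\lambda(u)\in\Z_m$ with $u\in S_{\lambda(u)}$. We do this so that $\lambda(c_i)=i$ and so that $\lambda(u)$ depends only on the set $\{i:u\in S_i\}$. For integers $i\le j$, we write $[i,j]$ for the arc $\{i,\dots,j\}$ of $\Z_m$. Distances in $\Z_m$ are cyclic. For $J\subseteq\Z_m$, let $A[J]=\lambda^{-1}(J)$, and let $\R[J]$ be the set of local rows whose local side meets $A[J]$. We will use three facts.
\begin{enumerate}[label=(P\arabic*)]
\item If $u\in S_j$, then $\lambda(u)\in[j-2,j+2]$.
\item Two columns of a local side have positions at distance at most $5$.
\item A set that is split by no row of $\Omega$ is either disjoint from $A$ or contained in a single set $A[i]$.
\end{enumerate}
Here (P1) is the second inclusion of Lemma \ref{l:local}(ii) applied to $R=S_{\lambda(u)}$, (P2) follows from the first inclusion and (P1), and (P3) holds by the choice of $\lambda$.

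Suppose that $m\ge16$. Then by (P2) the positions of a local side lie in an arc of six indices. A \emph{walk} is a sequence of columns of $A$, given with a local side containing each two consecutive columns. A step from $u$ to $v$ has a \emph{displacement}, namely the integer of absolute value at most $5$ that is congruent to $\lambda(v)-\lambda(u)$ modulo $m$. A closed walk \emph{winds} if the sum of its displacements is not zero.

\begin{lemma}\label{l:wind}
The columns and rows of a winding closed walk, together with $z$, form an inconsistent subsystem.
\end{lemma}

\begin{proof}
Otherwise the columns of the walk have a linear order in which its local sides are intervals. Since these intervals form a connected family, any two consecutive columns of the order lie in one of them. Let $h(u)$ be the sum of the displacements between consecutive columns of the order, from the first column up to $u$. If $u,v$ is a step of the walk, then all columns between $u$ and $v$ lie in one local side, so the displacement of this step is $h(v)-h(u)$. Hence the displacements of the walk sum to zero.
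\end{proof}

A \emph{window} is an arc of ten indices. A window $W$ is \emph{dirty} if the rows of $\R[W]$ are inconsistent. A ring $\Omega'=(z';c'_j,S'_j)$ \emph{winds around} $\Omega$ if all its sides $S'_j$ are local and the closed walk $(c'_j)$ winds.

\begin{proposition}\label{p:two}
Let $\Omega$ be a tight ring of length $m\ge16$. For any ring $\Omega'$, one of the following assertions holds:
\begin{enumerate}[label=(\alph*),nosep]
\item no row of $\Omega'$ is local;
\item all rows of $\Omega'$ belong to $\R[W]$ for some dirty window $W$;
\item $\Omega'$ winds around $\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Two consecutive rows of $\Omega'$ cross, in the sense that each side of one meets each side of the other. A local row has a side contained in $A$, and a row that is not local has a side containing $A$, so two such rows do not cross. Hence, if (a) fails, all rows of $\Omega'$ are local.

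Suppose first that some local side $R$ of a row of $\Omega'$ contains $z'$. Then $R=V\setminus S'_j$ for some $j$, so $R$ contains all columns of $\Omega'$ except $c'_j$ and $c'_{j+1}$. Therefore $R$ meets both sides of every other row of $\Omega'$. Any window containing the positions of $R$ gives (b).

Suppose now that the local sides are the sets $S'_j$, and that the closed walk $(c'_j)$ does not wind. Then there are integers $h_j\equiv\lambda(c'_j)\pmod m$ with $|h_j-h_{j+1}|\le5$ for all $j$, cyclically. After shifting the indices of $\Omega$, we may assume that $\min_jh_j=0$. If $\max_jh_j\le9$, then (b) holds with $W=[0,9]$. Otherwise, there are $j$ and $j'$ with $h_j=0$ and $10\le h_{j'}\le14$. Let $U=S_3\cup\dots\cup S_7$. By (P1), $A[3,7]\subseteq U\subseteq A[1,9]$, so $c'_j,c'_{j'}\notin U$. Each of the two paths of the cycle $(c'_l)$ between $c'_j$ and $c'_{j'}$ contains a column with $3\le h_l\le7$, and this column is in $U$. Thus four consecutive pairs of $\Omega'$ have exactly one column in $U$, contrary to Lemma \ref{l:boundary}.
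\end{proof}

\section{Properties of segments}\label{s:seg}

We now show that a long ring can be cut in only polynomially many ways outside its dirty windows, and that there is always a ring with few dirty windows.

\subsection{Segments and gaps}

Let $\Omega$ be a tight ring. A \emph{segment} is an arc $[a,b]$ with $6\le b-a\le m-43$ such that $[a-21,b+21]$ meets no dirty window and $\infty\notin A[a-21,b+21]$. Its \emph{core} and its \emph{territory} are
\[
K=A[a-5,b+5]\qquad\text{and}\qquad T=A[a-16,b+16],
\]
and its \emph{ends} are the columns $c_a$ and $c_b$. By (P2), no local side contains both ends. In particular, a row splits $T$ if and only if it has a local side meeting $T$.

\begin{lemma}\label{l:segment}
Let $[a,b]$ be a segment. Any ring having a row that splits $T$ winds around $\Omega$. Moreover, the rows of $\R[a-6,b+6]$ are consistent.
\end{lemma}

\begin{proof}
A row that splits $T$ is local. If it belongs to $\R[W]$, then $W$ meets $[a-21,b+21]$ by (P2), so $W$ is not dirty. Thus the first assertion follows from Proposition \ref{p:two}.

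In particular, a ring with all its rows in $\R[a-6,b+6]$ would wind. By (P2), the positions of its walk would lie in $[a-11,b+11]$. This is impossible, because a winding walk visits every arc of five indices, including $[a-16,a-12]$.
\end{proof}

For each segment, fix a linear order $<$ of $V$ with $c_a<c_b$ in which the local sides of $\R[a-6,b+6]$ are intervals. These sides include $S_{a-6},\dots,S_{b+5}$, so $c_{a-6}<\dots<c_{b+6}$. Consequently,
\begin{equation}\label{e:ends}
u<c_a\ \text{ for all }u\in A[a-6,a-2],\qquad u>c_b\ \text{ for all }u\in A[b+1,b+5].
\end{equation}
The \emph{span} of the segment is $I=\{u:c_a\le u\le c_b\}$. It is covered by $S_a,\dots,S_{b-1}$. By (P1) and Lemma \ref{l:local}(ii),
\begin{equation}\label{e:span}
I\subseteq A[a-2,b+1],\ \text{ and every local side meeting $I$ is contained in $K$.}
\end{equation}

A \emph{gap} is a pair $u<v$ of columns of $I$. Its \emph{cut} $\Gamma(u,v)$ consists of the labels of the columns strictly between $u$ and $v$ and the labels of the local rows whose local side contains both $u$ and $v$. A cut is never empty, since two consecutive columns of $I$ lie in a common set $S_i$.

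\begin{lemma}\label{l:cut}
Let $\Omega'$ be a ring that winds around $\Omega$, and let $[a,b]$ be a segment. Then every cut of the segment contains the label of a row or a column of $\Omega'$. Moreover, some row of $\Omega'$ has a local side containing $c_a$.
\end{lemma}

\begin{proof}
Since displacements are at most $5$ in absolute value, the walk of $\Omega'$ or its reverse has a subwalk that starts in $A[a-6,a-2]$, ends in $A[b+1,b+5]$, and stays in $A[a-6,b+5]$. The sides of this subwalk are intervals of $<$, and by \eqref{e:ends} it goes from the left of $I$ to the right of $I$. So one of its sides contains $c_a$. Likewise, for any gap $u<v$, either it has a column strictly between $u$ and $v$, or one of its sides contains both $u$ and $v$.
\end{proof}

Consider a family of pairwise disjoint segments. Its \emph{frame} $\Sigma$ consists of the label of $z$ and of the labels of $c_i$, $c_{i+1}$, and the row of $S_i$, for all $i$ such that no segment of the family contains both $i$ and $i+1$. (The column $\infty$ contributes no label.) The frame contains the labels of the ends of all segments.

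\begin{lemma}\label{l:frame}
Consider a family of pairwise disjoint segments with frame $\Sigma$.
\begin{enumerate}[label=(\roman*),nosep]
\item Choose in each segment a walk that joins its ends and has all its columns in the span. Then every solution contains a label of $\Sigma$ or the label of a row or column of one of these walks.
\item If a solution $D$ is disjoint from $\Sigma$, then some segment has a gap $u<v$ such that $u$ and $v$ survive and $\Gamma(u,v)\subseteq D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{e:span}, the walk chosen in $[a,b]$ has total displacement $b-a$. Joining these walks by the steps $c_i,c_{i+1}$ of the frame gives a closed walk of total displacement $m$. We conclude by Lemma \ref{l:wind}.

(ii) The ends of all segments survive. By (i), in some span there are two consecutive surviving columns $u<v$ that lie in no local side of a surviving row. Then $\Gamma(u,v)\subseteq D$.
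\end{proof}

\subsection{How to find a ring with a small frame}

\begin{lemma}\label{l:leaf}
If the system is inconsistent, then one can find in polynomial time a tight ring all of whose dirty windows lie in one arc of at most $68$ indices.
\end{lemma}

\begin{proof}
For a window $W$, let $W^+$ be the arc obtained by adding ten indices at each end of $W$. If $m\le68$, or if the arcs $W^+$ of the dirty windows pairwise intersect, then the ring is as required. Otherwise, take a dirty window $W$, find a ring with rows in $\R[W]$, and turn it into a tight ring $\Omega'$ of the whole system. We repeat this step with $\Omega'$, and show that the windows can be chosen so that the set $N=A[W^+]$ strictly decreases.

Let $Y$ be the set of columns of $A$ whose position is at distance at most $5$ from $W$. By (P2), $Y$ contains the local sides of $\R[W]$. Any two columns of a ring are separated by one of its rows. Hence the ring found in $\R[W]$ has at most one column outside $Y$, and so does $\Omega'$. Each side of each row of $\Omega'$ contains at least two columns of $\Omega'$. So each row of $\Omega'$ splits $Y$, and by (P2) its local side is contained in $N$. Thus no row of $\Omega'$ splits $V\setminus N$.

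Suppose that $\Omega'$ also has two dirty windows with disjoint extensions, and write $A'[\cdot]$ for the sets defined by $\Omega'$. By (P3), one of these two windows $W'$ satisfies $A'[W'^+]\subseteq N$. The inclusion is strict, because at least two columns of $\Omega'$ lie outside $A'[W'^+]$ and at most one lies outside $N$. We continue with $W'$.
\end{proof}

\begin{proposition}\label{p:frame}
Let $\Omega$ be the ring given by Lemma \ref{l:leaf}, and let $Q\subseteq\Z_m$ be a set of at most $q$ indices that contains $\lambda(\infty)$ if $\infty\in A$. One can find in polynomial time at most $q+1$ pairwise disjoint segments whose territories are disjoint from $A[Q]$ and whose frame has at most $234+99q$ labels.
\end{proposition}

\begin{proof}
Remove from $\Z_m$ the set $Q$ and a nonempty arc of at most $68$ indices containing the dirty windows. At most $q+1$ arcs remain. From each of them that has at least $49$ indices, we obtain a segment by removing $21$ indices at each end. The number of $i$ such that no segment contains both $i$ and $i+1$ is at most $68+q+48(q+1)=116+49q$. The frame consists of the labels of $c_i$ and of the row of $S_i$ for these $i$, of the first end of each segment, and of $z$. Its size is at most $2(116+49q)+(q+1)+1$.
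\end{proof}

\section{The algorithms}\label{s:algo}

\subsection{Linear seriation and binary matrices}

In types (L) and (M), all cuts of a segment turn out to be interchangeable. For type (L), this relies on the symmetry of the dissimilarity.

\begin{lemma}\label{l:balls}
Consider a segment $[a,b]$ in a locally consistent system of type (L). Then all its cuts are contained in $K$. Moreover, if $o\in K$ and $T\subseteq B_r(o)$, then $B_r(o)=B_r(c_a)$.
\end{lemma}

\begin{proof}
A local side meeting $T$ lies in $A[a-21,b+21]$, so it does not contain $\infty$. It is therefore a ball, and it contains the label of its row. With \eqref{e:span}, this proves the first assertion. With (P2), it also shows that
\begin{itemize}
\item[$(*)$] if a ball splits $T$, then its points, including its center, lie in $A$ and have positions at pairwise distance at most $5$.
\end{itemize}
For the second assertion, it suffices to show that a point $x$ with $d(x,o)\ne d(x,c_a)$ belongs to both balls. Some ball with center $x$ contains exactly one of $o$ and $c_a$, so $\lambda(x)\in[a-10,b+10]$ by $(*)$. In particular, $x\in T\subseteq B_r(o)$.

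Let $y=c_{a-16}\in T$. Its position is at distance at least $6$ from $\lambda(x)$ and from $\lambda(o)$. By $(*)$, no ball with center $y$ contains exactly one of $x$ and $o$. Hence $d(x,y)=d(o,y)\le r$. The ball $B_r(x)$ contains $x$ and $y$, so by $(*)$ it does not split $T$. Thus it contains $c_a$, that is, $x\in B_r(c_a)$.
\end{proof}

\begin{proposition}\label{p:exchange}
Given an inconsistent system of type (L) or (M), one can find in polynomial time a set $Z$ of at most $335$ labels that meets some solution of minimum weight.
\end{proposition}

\begin{proof}
If the system is not locally consistent, take the labels of a small obstruction. Otherwise, apply Proposition \ref{p:frame} with $q=1$. In each of the at most two segments, compute a cut of minimum weight. Let $Z$ consist of the frame $\Sigma$ and of one label from each of these cuts. Then $|Z|\le333+2$.

Let $D$ be a solution of minimum weight, and suppose that $D\cap\Sigma=\varnothing$. By Lemma \ref{l:frame}, $D$ contains a cut $\Gamma$ of some segment $[a,b]$. Let $\Gamma^*$ be the minimum cut computed for this segment, and let $D'=(D\setminus\Gamma)\cup\Gamma^*$. Then $w(D')\le w(D)$ and $D'$ meets $Z$. It remains to prove that $D'$ is a solution.

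Suppose that a ring $\Omega'$ survives the deletion of $D'$. It does not wind around $\Omega$ by Lemma \ref{l:cut}, so none of its rows splits $T$ by Lemma \ref{l:segment}. Thus $\Omega'$ has at most one column in $T$, and we may replace this column by $c_a$. All columns with a label in $\Gamma$ lie in $T$, and the label of $c_a$ is in $\Sigma$. So all columns of the new ring survive the deletion of $D$.

In type (M), the rows with a label in $\Gamma$ split $T$, so they are not in $\Omega'$. In type (L), a row of $\Omega'$ with label $o\in\Gamma\subseteq K$ is given by a ball $B_r(o)$ that does not split $T$, and hence contains $T$. By Lemma \ref{l:balls}, we may replace it by the identical row with label $c_a$. In both cases we obtain a ring that survives the deletion of $D$, a contradiction.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{t:linear}
Each of the following problems has a polynomial time $335$-approximation algorithm:
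\begin{enumerate}[label=(\roman*),nosep]
\item given a dissimilarity space, remove a set of points of minimum weight to obtain a Robinson space;
\item given a binary matrix, remove a set of rows and columns of minimum weight to obtain the consecutive ones property, or the circular ones property.
\end{enumerate}
If the weights are positive integers, then a solution of weight at most $k$, if there is one, can be found in time $335^k$ times a polynomial in the size of the input.
\end{theorem}

\begin{proof}
We use the local ratio method \cite{BaEv}. While the system is inconsistent, compute the set $Z$ of Proposition \ref{p:exchange} for the current weights, subtract $\varepsilon=\min_{e\in Z}w(e)$ from the weight of each label of $Z$, and delete a label of $Z$ whose weight is now zero. Since $Z$ meets an optimal solution, this step decreases the optimum by at least $\varepsilon$. So the values $\varepsilon$ sum to at most $\OPT$. The original weight of the deleted labels is at most the total weight subtracted, which is at most $335\cdot\OPT$.

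For the exact algorithm, branch on the label of $Z$ to be deleted, and decrease $k$ by its weight. The search tree has depth at most $k$.
\end{proof}

\subsection{An exact algorithm for circular seriation}

In type (C), a local side can be the complement of a ball whose center lies far from the segment. The deletion of this center may be useful elsewhere, so the cuts of a segment are no longer interchangeable. We therefore postpone the choice of the cut.

Starting from the system of $(X,d)$, we modify a current system by two operations. The first is to delete a point; we write $D_0$ for the set of deleted points. The second, allowed when the current system is locally consistent, is to \emph{record} a segment $[a,b]$ of a tight ring $\Omega$. This means that we store its core, territory, gaps, and cuts, and we \emph{discard} all local rows whose local side contains $c_a$. At least one row is discarded, and by \eqref{e:span} each discarded row has a side contained in $K$.

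\begin{lemma}\label{l:record}
After a segment of $\Omega$ is recorded, no ring of a later system winds around $\Omega$ or has a row that splits its territory. If the final system is consistent, then the union of $D_0$ and of one cut of each recorded segment is a solution.
\end{lemma}

\begin{proof}
A later ring is a ring of the system in which the segment was recorded, and it uses no discarded row. So the first assertion follows from Lemmas \ref{l:cut} and \ref{l:segment}.

Suppose that the union is not a solution, and take a minimal inconsistent subsystem that survives its deletion. It contains a discarded row. Consider the first time that one of its rows is discarded. Just before this time it is a subsystem of a locally consistent system, so it is a ring. The discarded row splits the territory of the segment being recorded. By Lemmas \ref{l:segment} and \ref{l:cut}, the ring has a label in the chosen cut, a contradiction.
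\end{proof}

To find a solution with at most $k$ points, we explore the following search tree. A branch is abandoned as soon as $|D_0|>k$ or more than $2k$ segments are recorded.
\begin{enumerate}
\item If the current system is consistent, the node is a \emph{leaf}.
\item If it is not locally consistent, branch on the deletion of each label of a small obstruction.
\item Otherwise, take the ring of Lemma \ref{l:leaf}. By Lemma \ref{l:record} and (P3), the remaining points of each recorded territory occupy at most one position in this ring. Apply Proposition \ref{p:frame} to the set $Q$ of these positions. Branch on the deletion of each label of the frame and on the recording of each segment.
\end{enumerate}
By the choice of $Q$, the territories $T_1,T_2,\dots$ recorded along a branch are pairwise disjoint. Let $K_t$ be the core of the $t$th segment. At a given node, set $Y=X\setminus D_0$. A \emph{selection} is a choice, for each recorded segment $t$, of a gap $u_t<v_t$ with $u_t,v_t\in Y$. We write $\Gamma_t=\Gamma(u_t,v_t)$.

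\begin{lemma}\label{l:twice}
For any selection and any point $o$, there is at most one $t$ with $o\in\Gamma_t\setminus K_t$. Hence $o$ belongs to at most two of the cuts $\Gamma_t$.
\end{lemma}

\begin{proof}
If $o\in\Gamma_t\setminus K_t$, then $o$ labels a row whose local side contains $u_t$ and $v_t$ and lies in $K_t$. This side does not contain $o$, so it is the complement of a ball with center $o$. Thus $d(o,y)<d(o,u_t)$ for every $y\in Y\setminus K_t$. If this held for two indices $s$ and $t$, we would get $d(o,u_s)<d(o,u_t)<d(o,u_s)$.
\end{proof}

A selection is \emph{proper} if no end of a recorded segment belongs to $D_0\cup\bigcup_t\Gamma_t$. For $s\ne t$, we say that $t$ \emph{points to} $s$ if $\Gamma_t\cap K_s\cap Y\ne\varnothing$. By Lemma \ref{l:twice}, if $\Gamma_s\cap\Gamma_t\cap Y\ne\varnothing$, then one of $s,t$ points to the other.

\begin{lemma}\label{l:pointer}
In a proper selection, each $t$ points to at most one $s$.
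\end{lemma}

\begin{proof}
We restrict all sets to $Y$. We first observe the following.
\begin{itemize}
\item[$(**)$] If a ball with center outside $T_s$ splits $K_s$, then its complement was a local side when $s$ was recorded, and it is contained in $T_s$.
\end{itemize}
Indeed, the row of this ball had not been discarded before $s$ was recorded, since such a row has a side in an earlier core and does not split $K_s$. So the row was local. Its local side meets $K_s$, hence lies in $T_s$ by (P2), and thus does not contain the center.

Fix $t$. For $s\ne t$, let $\beta_s=\min\{d(x,y):x\in K_s,\ y\in K_t\}$. Suppose that $o\in\Gamma_t\cap K_s$. Then the complement of some ball with center $o$ was a local side containing $u_t$ and $v_t$ when $t$ was recorded. This side misses one of the two ends of segment $t$. Hence
\begin{equation}\label{e:far}
d(o,u_t)>\beta_s\quad\text{and}\quad d(o,v_t)>\beta_s .
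\end{equation}

Let $y\in K_t$ attain the minimum $\beta_s$. The ball $B_{\beta_s}(y)$ meets $K_s$. By $(**)$, it cannot miss both ends of segment $s$, so it contains an end $e$ of this segment. If the ball $B_{\beta_s}(e)$, which contains $y$, missed both $u_t$ and $v_t$, then $(**)$ applied to segment $t$ would give $e\in\Gamma_t$. This is impossible in a proper selection. So $d(e,c)\le\beta_s$ for some $c\in\{u_t,v_t\}$.

The ball $B_{\beta_s}(c)$ contains $e$, and by \eqref{e:far} it does not contain $o$. By $(**)$, it contains all points outside $T_s$. Suppose that $t$ also points to $s'\ne s$, and let $o'\in\Gamma_t\cap K_{s'}$. Then $o'\notin T_s$, and \eqref{e:far} applied to $o'$ gives
\[
\beta_{s'}<d(o',c)\le\beta_s .
\]
Exchanging the roles of $s$ and $s'$ gives $\beta_s<\beta_{s'}$, a contradiction.
\end{proof}

\begin{theorem}\label{t:fpt}
Given a dissimilarity space on $n$ points and an integer $k\ge2$, one can find in $2^{O(k\log k)}n^{O(1)}$ time a set of at most $k$ points whose removal leaves a quasi-circular Robinson space, or decide that there is none.
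\end{theorem}

\begin{proof}
Since $|Q|\le2k$, the search tree has degree $O(k)$. Its depth is at most $3k+1$.

At each leaf, we enumerate the at most $(2k)^{2k}$ maps $p$ from the set of recorded segments to itself. Let $G_p$ be the simple graph with the edges $\{t,p(t)\}$ for $p(t)\ne t$. We minimize over all selections the quantity
\begin{equation}\label{e:obj}
|D_0|+\sum_t|\Gamma_t\cap Y|-\sum_{\{s,t\}\in E(G_p)}|\Gamma_s\cap\Gamma_t\cap Y| .
\end{equation}
Each segment has fewer than $n^2$ gaps, and each component of $G_p$ has at most one cycle. So the minimum can be computed in polynomial time: in each component, try all gaps for one vertex of the cycle, if there is a cycle, and use dynamic programming on the remaining forest. By Lemma \ref{l:twice}, the quantity \eqref{e:obj} is at least $|D_0\cup\bigcup_t\Gamma_t|$. If it is at most $k$, we output this set, which is a solution by Lemma \ref{l:record}.

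Conversely, let $D$ be a solution with $|D|\le k$. We follow a branch along which $D_0\subseteq D$, so that $D$ is also a solution of the current system. In step 2, and in step 3 when $D$ meets the frame, we delete a point of $D$. Otherwise, Lemma \ref{l:frame} gives a segment whose ends are not in $D$, with a gap $u<v$ such that $u,v\notin D$ and $\Gamma(u,v)\subseteq D$. We record this segment. At each node of the branch, these gaps form a proper selection. Their cuts are nonempty subsets of $D$, so by Lemma \ref{l:twice} at most $2k$ segments are recorded. Thus the branch ends in a leaf. By Lemma \ref{l:pointer}, there is a map $p$ such that $G_p$ contains all pairs $\{s,t\}$ with $\Gamma_s\cap\Gamma_t\cap Y\ne\varnothing$. For this map and this selection, \eqref{e:obj} is equal to $|D_0\cup\bigcup_t\Gamma_t|\le k$.
\end{proof}

\subsection{An approximation algorithm for circular seriation}

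For $x\in[0,1]^X$ and $O\subseteq X$, we write $x(O)=\sum_{o\in O}x_o$. A set $O$ is \emph{violated} by $x$ if $x(O)<1$ and every solution meets $O$.

\begin{lemma}\label{l:round}
Given a system of type (C) and a rational vector $x\in[0,1]^X$, one can find in polynomial time either a violated set or a solution of weight $O(\log(2+x(X)))\sum_ow(o)x_o$.
\end{lemma}

\begin{proof}
Delete the set $D_0$ of points with $x_o\ge1/5000$, whose weight is at most $5000\sum_ow(o)x_o$. Let $Y=X\setminus D_0$. From now on we only record segments. For each $o\in Y$, choose a point $\varphi(o)\in Y$ farthest from $o$. For $U\subseteq Y$, set
\[
\nu(U)=x(U)+x(\varphi^{-1}(U)).
\]
This function is additive, and $\nu(Y)\le2x(X)$.

While the current system is inconsistent, we proceed as follows. If it has a small obstruction, then its labels form a violated set. Otherwise, take the ring of Lemma \ref{l:leaf}, and let $Q$ consist of the $21$ indices $i$ with the largest values $\nu(A[i])$, or of all indices if $m<21$. Proposition \ref{p:frame} gives at most $22$ segments and a frame $\Sigma$ with $x(\Sigma)\le2313/5000<1/2$.

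For each segment, we build a bipartite incidence graph $H$. Its nodes are the columns of the span $I$ and, for each label $o$, the maximal sets among the local sides with label $o$ that meet $I$. The balls with center $o$ form a chain, and so do their complements. Hence $o$ labels at most three nodes of $H$. By \eqref{e:span},
\begin{equation}\label{e:labels}
\text{if $o$ labels a node of $H$, then $o\in K$ or $\varphi(o)\in K$.}
\end{equation}
Give each node with label $o$ the length $x_o$ and the weight $w(o)$. If in every segment the two ends are joined by a path whose inner nodes have total length less than $1/44$, then $\Sigma$ and the labels of these paths form a violated set, by Lemma \ref{l:frame}(i).

Otherwise, we take a segment in which all these paths have length at least $1/44$. By \eqref{e:labels}, its core satisfies $\nu(K)\ge1/132$. By the max-flow min-cut theorem, we can compute a set of inner nodes that separates the two ends and has weight at most
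\begin{equation}\label{e:cost}
132\sum_{o:\ o\in K\text{ or }\varphi(o)\in K}w(o)x_o .
\end{equation}
Among the columns of $I$ outside this separator, there are two consecutive ones $u<v$ all of whose common neighbors in $H$ are in the separator. Thus the labels of the separator include $\Gamma(u,v)$. We record the segment and choose this cut for it.

Each step discards a row, so the process stops after at most $n^2$ steps. If no violated set is found, then $D_0$ and the chosen cuts form a solution by Lemma \ref{l:record}. In view of \eqref{e:cost}, it remains to show that each point $y\in Y$ lies in $O(\log(2+x(X)))$ recorded cores.

Suppose that $y$ lies in the core of a recorded segment of a ring $\Omega$, with territory $T$, and later in the core of a recorded segment of a ring $\Omega'$. Let $P$ and $P'$ be the sets of points having the same position as $y$ in $\Omega$ and in $\Omega'$, respectively. All other notation refers to $\Omega$. By Lemma \ref{l:record} and Proposition \ref{p:two}, either no row of $\Omega'$ is local, or all its rows belong to $\R[W]$ for one window $W$. In both cases, by (P2), the local sides of the rows of $\Omega'$ occupy at most $20$ positions. They are disjoint from $T$, again by Lemma \ref{l:record}. So there is an $i\in Q$ such that no row of $\Omega'$ splits $T\cup A[i]$. By (P3) applied to $\Omega'$, we get $T\cup A[i]\subseteq P'$. The sets $T$ and $A[i]$ are disjoint, $P\subseteq T$, and $\nu(A[i])\ge\nu(P)$ by the choice of $Q$. Therefore
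\[
\nu(P')\ge2\nu(P)\qquad\text{and}\qquad\nu(P')\ge\nu(T)\ge1/132 .
\]
If $y$ lies in $h\ge2$ recorded cores, it follows that $2^{h-2}/132\le2x(X)$.
\end{proof}

\begin{theorem}\label{t:log}
The problem of removing a set of points of minimum weight from a dissimilarity space on $n$ points to obtain a quasi-circular Robinson space has a polynomial time $O(\log n)$-approximation algorithm. For unit weights, its ratio is $O(\log(2+\OPT))$.
\end{theorem}

\begin{proof}
We use the rounding procedure as a separation oracle, as in \cite{CFLP}. For an integer $\tau$, consider the polytope of all $x\in[0,1]^X$ such that $\sum_ow(o)x_o\le\tau$ and $x(O)\ge1$ for every set $O$ that meets all solutions. Run the ellipsoid method \cite{GLS} on it. When a query point lies in $[0,1]^X$ and satisfies the first inequality, apply Lemma \ref{l:round}. It returns either a separating inequality or a solution of weight $O(\log(2+x(X)))\,\tau$, and in the latter case we stop. If no solution is ever returned, then the method certifies in polynomial time that the polytope is empty, so $\tau<\OPT$.

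By binary search, we find a value $\tau\ge0$ for which a solution is returned, and such that $\tau=0$ or no solution is returned for $\tau-1$. Then $\tau\le\OPT$. Finally, $x(X)\le n$, and $x(X)\le\tau$ for unit weights.
\end{proof}

\section{Conclusion}\label{s:concl}

We showed that linear and circular seriation remain tractable when some of the objects are outliers, with no assumption on the dissimilarity. Both problems are fixed-parameter tractable in the number of outliers. This number can be approximated within a constant factor in the linear case and within a logarithmic factor in the circular case. The same structure gives a constant factor for deletion to the consecutive ones and circular ones properties.

We did not obtain a constant factor for circular seriation. The logarithm comes from the points whose balls have complements in many nested territories, and whether it can be removed is an \emph{open question}. Our circular results concern quasi-circular Robinson spaces, the largest of the classes considered in \cite{CCNP}. The narrower class of circular Robinson spaces is not defined by a circular ones condition on the balls, and extending the results to it is a second \emph{open problem}. Finally, our arguments use the fact that deleting a point creates no new obstruction, so they do not apply as they stand to fitting in the $\ell_p$ norms.

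\end{document}
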